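\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\sS}{\mathsf S}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}

\title{Topological normal forms and a modulus for constrained differential equations with three parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the germs of a generic constrained differential equation (CDE) with three parameters, up to topological equivalence, at every point except the folded cusps, which are isolated. There are exactly $29$ classes. Each has a polynomial normal form without free constants, whose vector field has degree at most two. At folded cusps we find a real topological modulus, so no finite or countable list can cover all points. These results correct and extend the list of $16$ normal forms of Jard\'on-Kojakhmetov and Broer.

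\medskip\noindent\emph{Keywords:} constrained differential equations, slow-fast systems, normal forms, catastrophe theory, moduli.
\end{abstract}

\section{Introduction}

A slow-fast system with gradient fast dynamics has the form
\[
\varepsilon\dot x=-\p_xV(x,\alpha),\qquad \dot\alpha=X(x,\alpha),\qquad x\in\R^n,\ \alpha\in\R^m .
\]
Setting $\varepsilon=0$ gives a \emph{constrained differential equation}. Its solutions follow the minima of $V(\cdot,\alpha)$ and jump when a minimum disappears. The local problem is to list the behaviours that occur for generic $(V,X)$.

Takens \cite{Ta} founded this theory and gave $12$ normal forms for $m=2$. For $m=3$, Jard\'on-Kojakhmetov and Broer \cite[Theorem 5.1]{JB} stated a list of $16$ forms, several of which contain real constants. Later work has treated single singularities for $\varepsilon>0$, such as the cusp \cite{JBR} and the hyperbolic umbilic \cite{JKS}. The latter paper also finds the slow orbit that reaches the umbilic and the folded singularities near it. Folded saddles, nodes, foci and saddle-nodes are familiar from canard theory \cite{SW,KW}, and folded singularities at a cusp are studied in \cite{KP} for symmetric systems with two slow variables. For smooth normal forms of the slow motion with two slow variables, see \cite{Da,Bo}. We know of no later revision of the list in \cite{JB}.

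This paper has two results. Theorem \ref{main} gives a complete and irredundant list of normal forms at all points other than the isolated \emph{folded cusps}. It has no free constants, and it includes the degenerate folded singularities that occur persistently when $m=3$. Theorem \ref{modulus} shows that the exception is unavoidable: an open set of folded cusps carries a continuous topological invariant. Thus Takens's finite classification has no analogue covering all points for $m=3$.

\begin{remark}
The list in \cite{JB} is therefore incomplete. None of its forms has a solution with infinitely many jumps, whereas such solutions occur persistently at folded cusps. It also contains only one of the two inequivalent swallowtails. We do not classify the folded cusps completely.
\end{remark}

Two ideas are borrowed. Reconstructing an equivalence from boundary data follows Katz's holography theorem \cite{Ka}; we need a version in which trajectories may merge. The modulus arises by the mechanism that Palis \cite{Pa} found for saddle connections.

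Section \ref{cat} recalls the potentials and Section \ref{ex} presents the example behind the modulus. Section \ref{cde} contains the definitions and the genericity conditions. The theorems are stated and proved in Section \ref{nf}. The appendices contain an extension lemma and the classical results that we use.

\section{Elementary catastrophe theory}\label{cat}

Write $\alpha=(a,b,c)$ and $\pi(x,\alpha)=\alpha$. Let $S_V=\{\p_xV=0\}$, and let $M=S_{V,min}$ be the part of $S_V$ where the Hessian $H=\p_x^2V$ is positive semidefinite. Put $\rho=\det H$. For generic $V$, Thom's theorem \cite{Br} gives fibred coordinates near each point of $M$ in which $V$ is one of the following, up to a function of $\alpha$ and a sum of squares of further fast variables.

\begin{center}\small
\begin{tabular}{l|l|l|l}
Name & $V$ & Chart on $S_V$ & $M$\\\hline
Regular & $\frac12x^2$ & $a,b,c$ & $S_V$\\
Fold & $\frac13x^3+ax$ & $x,b,c$ & $x\ge0$\\
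Cusp ($\sigma=1$), dual cusp ($\sigma=-1$) & $\sigma(\frac14x^4+\frac12ax^2+bx)$ & $x,a,c$ & $\sigma(3x^2+a)\ge0$\\
Swallowtail & $\frac15x^5+\frac13ax^3+\frac12bx^2+cx$ & $x,a,b$ & $4x^3+2ax+b\ge0$\\
Hyperbolic umbilic & $x^3+y^3+axy+bx+cy$ & $x,y,a$ & $36xy\ge a^2$, $x+y\ge0$\\
Elliptic umbilic & $x^3-3xy^2+a(x^2+y^2)+bx+cy$ & $x,y,a$ & $a\ge3\sqrt{x^2+y^2}$
\end{tabular}
\end{center}

For the umbilics, $C$ denotes the cubic form $V(\cdot,0)$. There the entries of $H$ are linear coordinates on $S_V$, so $M$ is a convex cone.

\begin{lemma}\label{fibres}
For the fold, the dual cusp and the umbilics, $\pi|M$ is injective. For the cusp, $V$ decreases along the fibre from a fold point $x$ to exactly one other point of $M$, namely $J(x)=-2x$. For the swallowtail such a point exists exactly when $a<-6x^2$, or $x>0$ and $-6x^2<a\le-2x^2$. It is then $J(x)=-x+\sqrt{-2x^2-a}$.
\end{lemma}

\begin{proof}
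In the first four cases the set $\{H\ge0\}$ in a fibre is convex, and $V$ is convex on it. If it contained two critical points, $V$ would be constant on the segment joining them. This is impossible for a nonconstant polynomial in one variable. For the umbilics the direction $v$ of the segment would satisfy $Hv=0$ along it. Then $\nabla C(v)=0$, so $v=0$.

In the other two cases, at a fold point $x_0$, the derivative $\p_xV$ equals $(x-x_0)^2(x+2x_0)$ or $(x-x_0)^2(x^2+2x_0x+3x_0^2+a)$. The claim is read off from its signs. Additional squares change nothing, since along a descending curve the reduced potential never exceeds its initial value.
\end{proof}

\section{A motivating example}\label{ex}

Take the cusp with $X=\p_a+(\kappa c+(\kappa-1)x)\p_b$, where $\kappa>3/2$. Put $w=-a$, so that $M=\{w\le3x^2\}$. After multiplication by $3x^2-w$ the slow motion is
\begin{equation}\label{model}
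x'=-\kappa(x+c),\qquad w'=w-3x^2,\qquad c'=0 .
\end{equation}
It has the first integral
\begin{equation}\label{integral}
\Big(w-A\big(x^2-\tfrac{2\kappa c}{\kappa+1}x+\tfrac{2\kappa^2c^2}{\kappa+1}\big)\Big)|x+c|^{1/\kappa},\qquad A=\frac3{2\kappa+1}<\frac34 .
\end{equation}
A solution that reaches the fold $w=3x^2$ jumps to the surface $w=3x^2/4$. For $c=0$, a solution landing at $y$ returns to the fold at the point $x$ of the same sign with $(3-A)|x|^{2+1/\kappa}=(\frac34-A)|y|^{2+1/\kappa}$. Each cycle therefore multiplies $x$ by $-1/\lambda$, where
\[
\lambda=\frac12\Big(\frac{8\kappa}{2\kappa-3}\Big)^{\kappa/(2\kappa+1)} .
\]
Since $w$ decreases, $\lambda>1$. These solutions reach the origin after infinitely many jumps. The way in which the solutions with $c\neq0$ accumulate on them will produce the modulus.

\section{Constrained differential equations}\label{cde}

\subsection{Definitions}

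A CDE is a smooth pair $(V,X)$ with $X=f_a\p_a+f_b\p_b+f_c\p_c$, where the coefficients depend on $(x,\alpha)$. All considerations are local. The next two definitions are due to Takens \cite{Ta}; see also \cite[Section 4]{JB}.

\begin{definition}
A \emph{solution} is a curve $\gamma$ on an open interval, with one-sided limits $\gamma(t^\pm)\in M$, such that $\pi\gamma$ is continuous and has one-sided derivatives $X(\gamma(t^\pm))$. If $\gamma(t^-)\ne\gamma(t^+)$, a curve in the fibre along which $V$ decreases must lead from the first point to the second. Such a pair is a \emph{jump}, and $\gamma(t^+)$ is a \emph{landing point}.
\end{definition}

\begin{definition}
Germs of CDEs at $e\in M$ and $e'\in M'$ are \emph{topologically equivalent} if there is a germ of homeomorphism $h:(M,e)\to(M',e')$ such that $h$ and $h^{-1}$ take solutions to solutions, up to increasing changes of time.
\end{definition}

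\begin{remark}
In every case $(S_V,M)$ is locally homeomorphic to $(\R^3,\R^3)$ or to $\R^3$ with a closed half-space. So $h$ extends to the total spaces, by reflection and a product, once squares are added to make the fibre dimensions equal. Solutions are always taken on open intervals, so a jump must be preceded and followed by motion.
\end{remark}

\subsection{Desingularization}

Multiplying the slow motion on $S_V$ by $\rho$ gives a smooth vector field $Y$. In the interior of $M$ the solutions are its oriented orbits. Multiplying $X$ by a positive function only changes time, and we do so freely.

\emph{Fold.} Here $Y=-f_a\p_x+2x(f_b\p_b+f_c\p_c)$. The \emph{folded singularities} form the set $\Gamma=\{x=f_a=0\}$. Near a point of $\Gamma$ where $X\ne0$, straighten $(f_b,f_c)|_{x=0}$ and divide by $f_b$ to get
\begin{equation}\label{fold}
Y=\varphi\,\p_x+2x\,\p_b+2x\psi\,\p_c,\qquad \psi|_{x=0}=0 .
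\end{equation}
The eigenvalues on $\Gamma$ are $0$ and the roots of $t^2-\varphi_xt-2\varphi_b$. Put $D=\varphi_x^2+8\varphi_b$. The point is a folded \emph{saddle} if $\varphi_b>0$, a \emph{node} if $\varphi_b<0<D$, and a \emph{focus} if $D<0$. Zeros of $D$ are \emph{node-foci}, and zeros of $\varphi_b$ are \emph{saddle-nodes}. Real eigenvectors with nonzero eigenvalue are transverse to $\p M$.

\emph{Cusps.} Here $Y=-\sigma(f_b+xf_a)\p_x+\rho(f_a\p_a+f_c\p_c)$. A point with $x=a=f_b=0$ is a \emph{folded cusp} if $\sigma=1$, and a \emph{folded dual cusp} if $\sigma=-1$. There we put $\kappa=1+\p_xf_b/f_a$. The eigenvalues are $0$, $\sigma f_a$ and $-\kappa\sigma f_a$, the last with eigenvector $\p_x$. Suppose that $f_a>0$, $\kappa\neq0$, and $f_b$ has a simple zero on the cusp curve. Dividing by $f_a$ and changing the coordinate $c$ gives
\begin{equation}\label{fc}
Y=-\sigma(\kappa c+xk)\p_x+\rho(\p_a+g\p_c),\qquad k(0)=\kappa,
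\end{equation}
with smooth $k$ and $g$. The curve $\Gamma$ of equilibria is tangent to $\{x=-c,\ a=0\}$.

\emph{Swallowtail.} Here $Y=-(f_c+xf_b+x^2f_a)\p_x+\rho(f_a\p_a+f_b\p_b)$.

\emph{Umbilics.} With $z=(x,y)$ and $\omega=-(f_b,f_c)-f_a\,\p_a\nabla_zV$, the field $Y$ is
\begin{equation}\label{umb}
z'=\operatorname{adj}(H)\,\omega,\qquad a'=\rho f_a .
\end{equation}

\begin{definition}\label{generic}
A CDE is \emph{generic} if $V$ has the forms of Section \ref{cat} along $M$ and the following hold.
\begin{enumerate}
\item The zeros of $X$ on $M$ are interior and hyperbolic.
\item On the fold surface, $f_a$ vanishes transversally. The zeros of $\varphi_b$ and of $D$ along $\Gamma$ are simple, and $\varphi_x\ne0$ at them.
\item The zeros of $f_b$ along the curves of cusps and dual cusps are simple, and at them $f_a\ne0$ and $\kappa\neq0,-1$.
\item At swallowtails $f_c\neq0$. At hyperbolic umbilics $f_bf_c(f_b-f_c)\ne0$. At elliptic umbilics $f_c(3f_b^2-f_c^2)\ne0$.
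\end{enumerate}
\end{definition}

Each excluded situation imposes at least four conditions on the jet at a point of the three-manifold $S_V$. By the transversality theorem, generic CDEs form a residual set. Their folded cusps are isolated.

Near a point $e\in\p M$ we have $X\neq0$. We choose a function $\tau$ of $\alpha$ with $\tau(e)=0$ and normalize $X\tau=1$.

\begin{lemma}\label{criterion}
For generic CDEs near boundary points, a solution has a limit in $\p M$ at only countably many times. If a homeomorphism $h$ and its inverse preserve oriented interior orbits and jumps, then $h$ is an equivalence.
\end{lemma}

\begin{proof}
There are countably many jump times. By Definition \ref{generic}, $\p M$ is locally a finite union of points and of submanifolds, immersed by $\pi$, to whose images $X$ is nowhere tangent. Suppose that $\gamma$ lay in one of these at uncountably many continuity times. One of these times would be a limit of others, and $X$ would be tangent, or zero, there.

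For the second claim, $\tau'(h\gamma(t))$ is continuous. It increases strictly off a countable closed set, hence everywhere. Use it as the new time. Then $\pi h\gamma$ is continuous and has derivative $X'(h\gamma)$ off a countable set. So it is the integral of $X'(h\gamma)$, and it has the required one-sided derivatives.
\end{proof}

\section{Normal forms of generic CDEs with three parameters}\label{nf}

\subsection{Geometry of the boundary}

A \emph{trajectory} is a continuous solution together with its end points. A boundary point is an \emph{entry} point if $Y\rho>0$ and an \emph{exit} point if $Y\rho<0$. Apart from isolated points, the rest of $\p M$ consists of arcs of three kinds.

\begin{itemize}
\item[$\sF$:] Folded foci and non-folded dual cusps. No trajectory meets them. Nearby trajectories are short arcs from the entry side to the exit side. Indeed, $Y$ has an exterior quadratic tangency at a dual cusp, and it has nonzero angular velocity around a curve of foci.
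\item[$\sS$:] Folded saddles and non-folded cusps. Exactly one trajectory passes through each point. At a saddle it consists of half of the stable manifold (the \emph{true canard}) and half of the unstable manifold (the \emph{faux canard}). Trajectories that exit close to the point follow its incoming part, and those that enter close to it follow its outgoing part.
\item[$\sN$:] Folded nodes. No trajectory leaves an attracting node. The \emph{strong canard} arrives along the strong direction. Its neighbours on the entry side also arrive, and those on the other side exit near the node. The trajectories that arrive form the \emph{funnel}.
\end{itemize}

Suppose that each point near $e$ lies on a unique maximal trajectory, and that this trajectory meets $\p M$ near $e$. The end points near $e$ of the trajectories through an $\sS$-arc form \emph{end arcs}. The $\sF$-arcs, $\sS$-arcs and end arcs cut $\p M$ into sectors with vertex $e$.

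By transversality, the other end of a trajectory from an open sector varies continuously. So either all these trajectories reach a fixed section $\tau=\pm\delta$, and we call the sector \emph{long}, or they all end in one other sector, and we call the two sectors \emph{paired}. Two sectors that share an $\sF$-arc are paired. The cyclic sequence of arcs and sectors is the \emph{pattern} of the germ.

\begin{lemma}\label{patterns}
The following germs satisfy these assumptions and have the stated patterns. Replacing $X$ by $-X$ exchanges entry and exit.
\begin{enumerate}
\item[(P0)] A fold with $f_a>0$: all of $\p M$ is a long exit region.
\item[(P1)] A folded focus, a non-folded dual cusp, or a hyperbolic umbilic with $f_bf_c<0$: two $\sF$-arcs and two paired sectors.
\item[(P2)] A swallowtail with $f_c>0$, or a hyperbolic umbilic with $f_b,f_c>0$: $\sS$-arc, entry sector, $\sF$-arc, exit sector, end arc, long exit sector.
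\item[(P3)] A folded dual cusp with $f_a,\kappa>0$: the sequence (P2) twice.
\item[(P4)] An elliptic umbilic: an $\sS$-arc and its two end arcs, alternating with three $\sF$-arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (P0) and the first two cases of (P1) are immediate. For (P2) and (P3) it suffices to check three facts:
\begin{enumerate}
\item[(i)] trajectories starting near $e$ exit near $e$;
\item[(ii)] the trajectories through $e$ and through the $\sS$-arcs come from $\tau=-\delta$ within the interior;
\item[(iii)] $\sS$-arcs and $\sF$-arcs alternate and separate entry from exit, with one of each in (P2) and two of each in (P3).
\end{enumerate}
By (ii), a trajectory meets the $\sS$-arcs at most once. By (i), it then ends at an exit point, and these points form an end arc. They are limits of ends of trajectories from the adjacent entry sector. So the end arc lies in the exit region across the next $\sF$-arc. The rest of that region borders an $\sS$-arc, so it is long by (ii).

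\emph{Folded dual cusp.} Since $a\le0$ on $M$ and $\dot a=1$, (i) holds. By \eqref{fc}, $\Gamma$ is a curve of saddles whose stable direction at $e$ is transverse to $\p M$. This gives (ii). On $\p M$ we have $Y\rho=-6x(\kappa c+xk)$, which gives (iii).

\emph{Swallowtail.} Up to a positive factor, $Y=-\p_x+\rho(g\p_a+k\p_b)$. Under the scaling $(x,a,b)\to(rx,r^2a,r^3b)$ it converges, after a time change, to $-\p_x$. The orbit through $e$ leaves $M$ at $e$, which gives (i). On $\p M$ we have $Y\rho=-(12x^2+2a)$. This vanishes on the cusp arc $K=\{a=-6x^2,\ x>0\}$ and on the dual cusp arc $K^d=\{a=-6x^2,\ x<0\}$, which gives (iii).

Since $Y^3\rho\ne0$, the function $\rho$ has at most three zeros on each orbit, counted with multiplicity. In the limit field, the orbit through $x_0\in K$ has $\rho=4(x-x_0)^2(x+2x_0)$. This gives (ii). It also shows that the end arc $K^e$ is asymptotic to $\{a=-\frac32x^2,\ x<0\}$.

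\emph{Umbilics.} The equilibria of \eqref{umb} are given by $H=s\,\omega\omega^T$. They form a smooth curve $\Gamma$ through $e$, whose half $s\ge0$ lies in $\p M$. At a point of $\p M\setminus\{e\}$ let $v$ be a unit vector spanning $\ker H$. Then $\operatorname{adj}H=(\operatorname{tr}H)vv^T$, and so
\[
Y\rho=6(\operatorname{tr}H)^2\,(v\cdot\omega)\,C(v).
\]
The zeros of $C$ are dual cusps, because $\pi|M$ is injective. There is one such arc in the hyperbolic case and three in the elliptic case. By genericity they are not tangent to $\Gamma$. Entry and exit alternate across all these arcs.

In the hyperbolic case, $b=-3x^2-ay\le o(|a|)$ on $M$, and likewise $c\le o(|a|)$. Hence trajectories near $e$ are short in both time directions if $f_bf_c<0$, and in forward time if $f_b,f_c>0$. The linear part of $Y$ preserves $a$, and on $a=0$ it is $x'=6\omega_1y$, $y'=6\omega_2x$. If $f_bf_c<0$, then $\Gamma$ consists of foci and we get (P1). If $f_b,f_c>0$, it consists of saddles, and the stable direction at $e$ points into the interior of $M$. The stable manifolds of nearby points of $\Gamma$ have nearly this direction. As $M$ is a convex cone, they stay in its interior for a uniform length. This proves (ii).

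In the elliptic case $|(b,c)|=O(a^2)$ on $M$, so trajectories are short in both directions. Under homotheties $Y$ converges to its linear part. On the disc $M\cap\{a=1\}$ this is an affine field, with a saddle on the boundary circle and eigenvalues $\pm6|\omega|$. Its two canards are chords, so they end transversally. Hence $Y$ has two end arcs. The saddle and the two end points cut the circle into three arcs. Each is of entry type at one end and of exit type at the other, so each contains exactly one of the three dual cusps. This is (P4).
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $(V,X)$ be a generic CDE with three parameters, and let $e\in M$ be any point that is not a folded cusp. Then the germ at $e$ is topologically equivalent to exactly one of the following $29$ germs at the origin. Each sign $\pm$ gives two forms.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
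\begin{tabular}{|l|l|l|l|}\hline
$V$ & $X$ & Type & Arcs at $e$\\\hline
Regular & $\p_a$ & flow-box & \\
& $\pm(a\p_a+b\p_b+c\p_c)$ & source, sink & \\
& $\pm(a\p_a+b\p_b-c\p_c)$ & saddles & \\\hline
Fold & $\pm\p_a$ & flow-box & none\\
& $-b\p_a+\p_b$ & saddle & $\sS\sS$\\
& $(x+b)\p_a+\p_b$ & focus & $\sF\sF$\\
& $\pm((3x+b)\p_a+\p_b)$ & node & $\sN\sN$\\
& $\pm((4x+2b+bc)\p_a+\p_b)$ & node-focus & $\sN\sF$\\
& $\pm((x+b^2-c)\p_a+\p_b)$ & saddle-node A & $\sS\sN$\\
& $\pm((x-b^2+c)\p_a+\p_b)$ & saddle-node B & $\sS\sN$\\\hline
Cusp & $\p_b$ & flow-box & $\sS\sS$\\\hline
Dual cusp & $\pm(\p_a+c\p_b)$ & $\kappa>0$ & $\sS\sF\sS\sF$\\
& $\pm(2\p_a+(c-3x)\p_b)$ & $-1<\kappa<0$ & $\sN\sF\sN\sF$\\
& $\pm(\p_a+(c-3x)\p_b)$ & $\kappa<-1$ & $\sN\sF\sN\sF$\\\hline
Swallowtail & $\pm\p_c$ & sign of $f_c$ & $\sS\sF$\\\hline
Hyperbolic umbilic & $\pm(\p_b+2\p_c)$ & $f_bf_c>0$ & $\sS\sF$\\\hline
Elliptic umbilic & $\p_c$ & & $\sS\sF\sF\sF$\\\hline
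\end{tabular}
\end{center}

Non-folded dual cusps, and hyperbolic umbilics with $f_bf_c<0$, belong to the class of the folded focus.

\begin{theorem}\label{modulus}
There are a number $\kappa_1>3$ and a nonconstant real-analytic function $\theta$ on $(3/2,\kappa_1)$ with the following property. If two generic folded cusps with $f_a>0$ and $\kappa,\kappa'\in(3/2,\kappa_1)$ are topologically equivalent, then $\theta(\kappa)=\theta(\kappa')$. At such a cusp, every neighbourhood contains a solution with infinitely many jumps.
\end{theorem}

\begin{corollary}\label{nolist}
The germs of the CDEs in any residual set fall into uncountably many topological classes.
\end{corollary}

\subsection{Proof of the main result}

At interior points Theorem \ref{main} follows from the flow-box and Grobman--Hartman theorems. At a boundary point we compare two germs of the same type, one of which may be the normal form. Primes refer to the second germ. The procedure has three steps.

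\begin{enumerate}
\item Take a compact neighbourhood $Q$ of $e$ that is a union of trajectories, cut off at $\tau=\pm\delta$. Let $G\subset Q$ consist of $\p M$, these two sections, and sometimes further surfaces.
\item Construct a homeomorphism $G\to G'$ that preserves which points follow which on trajectories, and that commutes with $J$ if there are jumps.
\item Extend it by Lemma \ref{extension}, and conclude by Lemma \ref{criterion}.
\end{enumerate}

Only the second step varies. Suppose that a closed set $B$ is met at most once by each trajectory. The map sending a point to the point of $B$ on its trajectory has a closed graph (Appendix \ref{appA}), so it is continuous. Hence a homeomorphism already defined on a compact set induces one on the corresponding part of $B$, provided that it preserves which points lead to $B$ and which lead to the same point. We call this \emph{transport}.

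By the Schoenflies theorem, sectors are homeomorphic to quadrants, and a homeomorphism between their sides extends over them. Where there are no jumps, $X\mapsto-X$ reverses all solutions, so only one sign needs treatment.

\subsubsection*{Germs with a pattern and no jumps}

This covers all germs of Lemma \ref{patterns} except the swallowtail. Choose homeomorphisms between corresponding $\sF$-arcs and $\sS$-arcs, and transport them to the end arcs. Extend over each long sector and over one sector of each pair. Transport to the other sector of each pair and to the section. Each closed paired sector is met at most once by a trajectory, and the definitions agree on the arcs. Thus the pattern determines the class.

\subsubsection*{The folded saddle}

Change $b$ so that $\Gamma=\{x=b=0\}$, and take $\tau=b$. Boundary points are exit points for $b<0$ and entry points for $b>0$. Each maximal trajectory meets $\p M\cup\{b=0\}$ exactly once, and each point of this set lies on exactly one of them. Use the identity on this set and transport it to the sections.

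\subsubsection*{The swallowtail}

Let $\Sigma_2=\{a\le-6x^2\}\subset\p M$. Let $\Sigma_1$ be the sector between $K^d$ and $K^e$, which is paired with $\Sigma_2$. Let $\Sigma_0$ be the long sector. Jumps start at exit points. By Lemma \ref{fibres} they are the pairs $(p,Jp)$ with $p$ in the interior of
\[
\Lambda=\Sigma_2\quad(f_c<0),\qquad \Lambda=\{x\ge0,\ -6x^2\le a\le-2x^2\}\subset\Sigma_0\quad(f_c>0).
\]
In the second case the side $a=-2x^2$ is sent to exit points, from which no solution continues. The map $J$ embeds $\Lambda$ and fixes $K$. Add the sector $L=J(\Lambda)$ to $G$.

\emph{A solution meets $L$ at most once.} The set $\pi(L)$ lies on the graph $c=\Phi(a,b)$ over $\Omega=\{8a^3+27b^2\le0\}$. Here $\Phi=-(x_j^4+ax_j^2+bx_j)$, and $x_j$ is the middle or the largest root of $4x^3+2ax+b$. The gradient $-(x_j^2,x_j)$ is small. Any two points of $\Omega$ are joined in $\Omega$ by two segments parallel to the axes. So $\Phi$ has a small Lipschitz constant near $0$. Along solutions $\dot c$ has a fixed sign and is bounded away from zero, while $(\dot a,\dot b)$ is bounded. The claim follows.

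In particular, the connected set $L\setminus\overline K$ avoids the trajectories through $\overline K$. It therefore lies entirely on short trajectories or entirely on long ones.

If $f_c>0$, the second side of $L$ is $\{a=-2x^2,\ x<0\}\subset\Sigma_1$. So the trajectories are short. Following them identifies $L$ with the subsector $\Sigma_L\subset\Sigma_1$ between this side and $K^e$.

If $f_c<0$, use the limit field $\p_x$. Its trajectories through $J(\Sigma_2\cap\{x=0\})$ and through $J(K^d)$ are long. They start on $a=-2x^2$ and on $a=-\frac32x^2$ respectively, with $x>0$. By transversality the same holds asymptotically for $Y$. Following trajectories embeds $L$ in the section as a sector, one side of which is the trace of $K$. The position of the two arcs just found shows that $L$ corresponds to a subsector $\Sigma_L\subset\Sigma_0$ adjacent to $K$, with second side asymptotic to $a=-\frac32x^2$, $x>0$.

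Choose a homeomorphism $\Lambda\to\Lambda'$ taking $K$ to $K'$. Carry it to $L$ by $J$, and transport it to $\Sigma_L$ and $K^e$. If $f_c<0$, transport from $\Sigma_2$ to $\Sigma_1$ and extend over the rest of $\Sigma_0$. If $f_c>0$, extend over the rest of $\Sigma_0$ and $\Sigma_1$, and transport to $\Sigma_2$. Finally, transport to the section. The definitions agree on overlaps because $J$ fixes $K$.

\subsubsection*{The non-folded cusp}

By the symmetry $(x,b)\mapsto(-x,-b)$ we may take $Y=\p_x+\rho(g\p_a+k\p_c)$. The exit half of $\p M$ is $x<0$, and it jumps to $L=\{x\ge0,\ a=-\frac34x^2\}$. The set $\pi(L)$ lies on a graph $b=\Phi(a)$ with small slope. As above, a solution meets $L$ at most once.

An orbit through $\{x=0,\ a\ge0\}$ satisfies $a\ge-O(|x|^3)$, so it misses $L\cap\{x>0\}$. Following trajectories backwards therefore embeds $L$ in the closed entry half, fixing the cusp curve. By invariance of domain the image is a neighbourhood of $e$ in that half. So each maximal trajectory meets the union of the exit half, $\{x=0,\ a\ge0\}$ and $L$ exactly once. Use the identity on this union, which commutes with $J$, and transport it.

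\subsubsection*{Germs with nodes}

After reversing time if necessary, the nonzero eigenvalues at $e$ are negative. We first construct a first integral, using the retraction of Theorem \ref{inv}(ii).

Except at saddle-nodes, the centre manifold is $\Gamma$, and the retraction itself is a first integral. At a saddle-node the centre manifold is a surface with coordinates $(x,b)$, which meets $x=0$ along $\Gamma$. On it $Y=xY_1$, where $Y_1$ has $b$-component $2$. Compose a regular first integral of $Y_1$ with the retraction. Along $\Gamma$ the $x$-component of $Y_1$ is the small eigenvalue, which has a simple zero. So this integral has a nondegenerate critical point on $\Gamma$.

The differential of the integral at $e$ annihilates the image of the linear part of $Y$. It is thus a multiple of $dc$ in \eqref{fold}, and of $dc-g\,da$ in \eqref{fc}. We use the integral as a new coordinate on $S_V$, again called $c$. Its level sets are the \emph{leaves}.

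In the fold cases $u=x^2$ satisfies $du/db=\varphi(\sqrt u,b,c)$ on each leaf, with $\varphi_x<0$. So trajectories are unique in forward time. Let $Q$ be the region $|b|\le\delta$, $|c|\le\eta$ lying below the trajectories through $(x,b)=(x_1,0)$. Here $x_1$ is small and $\eta\ll\delta^2\ll x_1^4$.

In each case we describe arcs of initial points, depending continuously on $c$, with marked points on them. We parametrize each arc by $\ell\in[0,1]$. We map it to the corresponding arc with the same $c$, affinely between the marks, and then transport.

\emph{Node and node-focus.} Let $E_c$ run from $\Gamma$ along the entry points and then along the section $b=-\delta$. Let $Z_c$ run from $\Gamma$ along the exit points and then along $b=\delta$. The end-point map $E_c\to Z_c$ collapses the funnel and is otherwise injective. In a leaf with a node, the strong canard and the entry points trap the trajectories between them. So the funnel is $[0,\ell_0(c)]$, where $\ell_0(c)$ is the point of the strong canard on the section. This mark is continuous in $c$.

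At a node-focus, let the nodes correspond to $c<0$, and use polar coordinates around $\Gamma$. The angular equation on the blown-up curve has two equilibria in $x>0$ for $c<0$, one for $c=0$, and none for $c>0$. At the double equilibrium the radial eigenvalue is negative and the other two vanish. By Theorem \ref{inv}(ii), the funnel is bounded by the stable fibre of the repelling or double angle. So $\ell_0$ is continuous on $c\le0$. For $c>0$ there is no funnel, and we put $\ell_0(c)=\ell_0(0)$. In both cases, transport from $E$ to $Z$.

\emph{Saddle-nodes.} Choose the sign of $c$ so that $\Gamma$ meets each leaf $c>0$ at two points $b_-(c)<0<b_+(c)$. Put $b_\pm=0$ for $c\le0$. For $c\ge0$ the stable fibres of these points meet $b=-\delta$ at marks $\ell_-(c)\le\ell_+(c)$. These are continuous and coincide only for $c=0$.

In type A we have $\varphi_{bb}<0$. For $c>0$, the point $b_-$ is a saddle, $b_+$ is a node, and the entry points lie between them. Trajectories from below $\ell_-$ exit at $b<b_-$. Those from $[\ell_-,\ell_+]$ and from $[b_-,b_+]$ are trapped and end at the node. Those from above $\ell_+$ end at $b>b_+$, at distinct points.

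For $c=0$ the centre manifold lies in $x\le0$, so only the stable fibre arrives at $e$. For $c<0$ let $\ell_-=\ell_+$ mark the trajectory ending at $b=0$. By the uniqueness just noted, the marks are continuous at $c=0$. Define the map on the section and on the intervals $[b_-,b_+]$. Transport from $[0,\ell_-]$ to the boundary points with $b\le b_-$. Transport from $[\ell_+,1]$ to the end points with $b\ge b_+$.

In type B we have $\varphi_{bb}>0$. For $c>0$, the point $b_-$ is a node, $b_+$ is a saddle, and the exit points lie between them. Let $E_c^-$ run from $b_-$ along the boundary to $b=-\delta$ and then along the section. Let $E_c^+$ be the boundary interval $[b_+,\delta]$. Extend the marks on $E^-_c$ as constants to $c<0$.

For $c>0$, the part $[0,\ell_-]$ is the funnel, and $[\ell_-,\ell_+]$ is carried bijectively to $[b_-,b_+]$. The part $[\ell_+,1]$ and the arc $E_c^+$ reach $b=\delta$, and only $\ell_+$ and $b_+$ are identified. For $c=0$, the trajectories from $[0,\ell_\pm]$, and no others, arrive at $e$. They continue along the unique trajectory leaving it. For $c<0$, all trajectories reach $b=\delta$ without merging. Our map on $E^\pm$ respects these identifications. Transport it to the exit points and to $b=\delta$.

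\emph{Folded dual cusp with $\kappa<0$.} Take $Q=M\cap\{a\ge-\delta,\ |c|\le\eta\}$. Let the node lie at $x=x_0(c)$, where we choose the sign of $c$ to be that of $x_0$. The exit points of a leaf lie between $x=0$ and $x=x_0$; call this closed arc $Z_c$. All trajectories end on it, and none leaves it. The rest of the boundary of the leaf, including the section, is an arc $E_c$. Parametrize it from the side $x<0$ to the side $x>0$. For $c=0$ its ends coincide.

Let $\ell_0(c)$ mark the start of the strong canard. The funnel is $[\ell_0,1]$ for $c>0$, it is $[0,\ell_0]$ for $c<0$, and it is all of $E_0$ for $c=0$. Elsewhere the end-point map is injective.

If $-1<\kappa<0$, the strong eigenvalue at $e$ is $-1$, with eigenvector transverse to $\p M$. So $\ell_0$ extends continuously to $c=0$, with a value in $(0,1)$.

If $\kappa<-1$, the strong stable manifolds are graphs over $x$. On that of $e$, equation \eqref{fc} gives $a=-3x^2/(2\kappa+1)+o(x^2)$, and hence
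\[
\rho=-\frac{6\kappa}{2\kappa+1}x^2+o(x^2),
\]
with a negative coefficient. For small $c\ne0$, the function $\rho$ on the strong stable manifold therefore has the node and one other nearby zero. The strong canard runs between them.

Let $\nu<-1$ be the strong eigenvalue. Since $a'=\rho$ and $\rho=-a-3x^2$, its eigenvector satisfies $(1+1/\nu)\,d\rho=-6x_0\,dx$. So the canard arrives from the side of the dual cusp, and it starts at an entry point just beyond it. Thus $\ell_0\to0$ as $c\downarrow0$, and $\ell_0\to1$ as $c\uparrow0$. The maps $E_c\to E'_c$ tend to the identity in $\ell$, which we use for $c=0$. In both cases, transport to $Z$.

\subsubsection*{The forms are inequivalent}

The regular forms are those at interior points, and they are classically distinct. At a boundary point, count the germs of trajectories that arrive and that leave. The counts are $(0,1)$ at entry points, $(1,0)$ at exit points, $(0,0)$ on $\sF$, $(1,1)$ on $\sS$, and $(\infty,0)$ or $(0,\infty)$ on $\sN$. So the last column of the table is invariant.

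The cusp and the swallowtail have jumps, while the folded saddle and the hyperbolic umbilic have none. At $e$ the counts are $(1,0)$ for saddle-node A and $(\infty,1)$ for B, up to order. The frontiers of the funnels have both ends near $e$ for $\kappa<-1$, but not for $-1<\kappa<0$. Finally, in every $\pm$ pair the two counts at $e$ differ, and the sign exchanges them. This proves Theorem \ref{main}. \qed

\subsection{Jumps at the folded cusp}

We prove Theorem \ref{modulus}. In \eqref{fc} take $\sigma=1$ and put $(x,a,c)=(r\xi,-r^2w,r\bar c)$. This gives
\begin{equation}\label{scaled}
\xi'=-(\kappa\bar c+\xi k),\qquad w'=w-3\xi^2,\qquad \bar c'=r(3\xi^2-w)g .
\end{equation}
The system is smooth in $r\in\R$ and equals \eqref{model} at $r=0$. Jumps send $\xi$ on $w=3\xi^2$ to $-2\xi$ on $L=\{w=\frac34\xi^2\}$.

If a jump starts at $z$, follow the orbit arriving at $z$ backwards to the first landing point. Let $R(z)$ be the start of the jump that lands there, and put $T=R^2$. An equivalence commutes with $R$ as long as the orbit segments involved remain near $e$.

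\subsubsection*{Step 1: the model with $c=1$}

The point $\xi=-1$ of the fold is a saddle. The exit points are those with $\xi>0$ or $\xi<-1$. Let $\ell=w-\frac34\xi^2$. On $L$,
\[
\ell'=\tfrac32(\kappa-\tfrac32)\,\xi\,(\xi-y_t),\qquad y_t=-\frac{\kappa}{\kappa-3/2}<-1 .
\]
At $y_t$ we have $\ell''<0$. An orbit in $M$ with $\xi>0$ or $\xi<-1$ stays in $M$ in backward time. By \eqref{integral} it eventually has $\ell<0$. So if it starts in $\ell>0$, it reaches $L$ backwards, and the first crossing is transversal.

The jump from the saddle lands at $(\xi,w)=(2,3)$. While the subsequent orbit has $w\ge0$ and $\xi>0$, it satisfies $dw/d\xi\le3\xi^2/(\kappa(\xi+1))$. By convexity, $\int_{1/2}^2\xi^2(\xi+1)^{-1}d\xi\le9/8$. Hence $w\ge3-27/(8\kappa)>3/4$ as long as $\xi\ge1/2$. So the orbit exits at a point $x_*$ with
\[
\tfrac12<x_*<1,\qquad x_*\to1\quad(\kappa\to\infty).
\]
The next jump lands at $y_2=-2x_*\in(-2,-1)$. We have $y_t<y_2$ for $\kappa\le3$ and $y_t>y_2$ for large $\kappa$. Let $\kappa_1>3$ be the first value with $y_t=y_2$.

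For $\kappa<\kappa_1$ we have $\ell'<0$ at $y_2$. So the orbit through $y_2$ crosses $L$ transversally at an earlier point $y_1<y_t$; take the nearest one. It is the landing point of the exit point $q=-y_1/2>x_*$. The tangency at $y_t$ is quadratic, so $q-x_*\to0$ as $\kappa\to\kappa_1$.

\subsubsection*{Step 2: the function $\theta$}

In the model, $w$ increases backwards. Thus $R$ maps $[x_*,\infty)$ into $(-\infty,-1]$, and maps $(-\infty,-1]$ into $(1,\infty)$. At $-1$ it follows the true canard. Write $T_0$ for the resulting map $R^2$ on $[x_*,\infty)$. It is injective and satisfies $T_0(\xi)>\xi$. By \eqref{integral} it is continuous in $(\xi,\kappa)$ for all $\kappa>3/2$, and it is analytic for $\xi>x_*$.

By scaling, $s\mapsto1/T_0(1/s)$ extends analytically across $s=0$, with multiplier $\lambda^{-2}$. By Theorem \ref{lin}(ii), the limit
\[
\zeta_0(\xi)=\lim_{n\to\infty}\lambda^{-2n}T_0^n(\xi)
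\]
exists and is positive and increasing. It is continuous in $(\xi,\kappa)$ and analytic for $\xi>x_*$. Define
\[
\mu=\frac{\zeta_0(q)}{\zeta_0(x_*)}>1,\qquad \theta(\kappa)=\frac{\log\mu}{\log\lambda^2}>0 .
\]
Both $q$ and $T_0(x_*)$ are analytic in $\kappa$, being given by transversal crossings. Also $\zeta_0(x_*)=\lambda^{-2}\zeta_0(T_0x_*)$. So $\theta$ is analytic. It tends to $0$ as $\kappa\to\kappa_1$, so it is not constant.

\subsubsection*{Step 3: a general folded cusp}

Use $x$ and $s=c/x$ as coordinates on $\p M\cap\{x>0\}$. With $r=x$, the point $(x,s)$ becomes $(\xi,w,\bar c)=(1,3,s)$ in \eqref{scaled}. The crossings are transversal at $r=s=0$. So $T$ extends smoothly to a neighbourhood of $(0,0)$, in the form
\[
T(x,s)=\big(x\,\Xi(x,s),\ \Theta(x,s)/\Xi(x,s)\big),\qquad \Xi(0,0)=\lambda^2,\quad \Theta(0,s)=s .
\]
The origin is a saddle with stable manifold $x=0$. By Theorem \ref{lin}(i) there are $C^1$ coordinates in which $T(\zeta,\eta)=(\lambda^2\zeta,\lambda^{-2}\eta)$.

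We may write $\zeta=xZ(x,s)$, with $Z$ continuous and $Z(0,0)=1$. The function $\xi Z(0,1/\xi)$ conjugates $T_0$ to multiplication by $\lambda^2$ and is asymptotic to $\xi$. It therefore equals $\zeta_0(\xi)$ for large $\xi$. The arc $W=\{\eta=0,\ \zeta>0\}$ ends at $e$. The solution from $z\in W$ jumps at all the points $T^{-n}z$, which proves the last claim of the theorem.

Let $p_r$ be the folded saddle with $c=r>0$. Jump from $p_r$ and follow the orbit to its exit point $u_r$. Jump again, and follow the orbit through the landing point backwards to the previous landing point. Let $v_r$ be the start of the jump that lands there.

All these crossings are transversal, and true canards depend continuously on $r$. So for each fixed $j$, the rescaled points $T^ju_r$ and $T^jv_r$ converge to $T_0^jx_*$ and $T_0^jq$ as $r\to0$. Fix $j$ so large that they lie in the linearizing chart for small $r$. Then
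\begin{equation}\label{ratio}
\zeta(T^ju_r)\to0^+,\qquad \frac{\zeta(T^jv_r)}{\zeta(T^ju_r)}\to\mu\qquad(r\to0).
\end{equation}

\subsubsection*{Step 4: invariance}

Let $h$ be an equivalence between two such germs, and take $j$ large enough for both. Apart from $e$, the folded saddles are the boundary points through which a trajectory passes and at which a jump starts. So $h$ preserves them. The symmetry $(x,b,c)\mapsto(-x,-b,-c)$ preserves \eqref{fc} and $\kappa$. Using it if necessary, we have $h(p_r)=p'_{r'}$ with $r'>0$, and $r'\to0$ as $r\to0$. The points $u_r$ and $v_r$ are defined by orbits and jumps, so $h(u_r)=u'_{r'}$ and $h(v_r)=v'_{r'}$.

Identify $W$ with an interval by means of $\zeta$, and let $t\in W$ be small. By \eqref{ratio} and continuity in $r$, there are $r_n\to0$ with $\lambda^{2n}\zeta(T^ju_{r_n})=t$. Then
\[
T^{n+j}u_{r_n}\to t,\qquad T^{n+j}v_{r_n}\to\mu t .
\]
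All intermediate iterates are close to $e$, so their images are close to $e'$. These images start in the chart of $T'$, and $|\eta'|$ decreases along them. They could leave the chart only after reaching a definite distance from $e'$, so they remain in it.

Passing to the limit and using \eqref{ratio} for the second germ, we find that $h$ maps $W$ into $W'$ near $e$, with
\[
h(\mu t)=\mu'h(t),\qquad h(\lambda^2t)=\lambda'^2h(t).
\]
On $W$ the map $h$ is continuous, injective and tends to $0$ at $0$, so it is increasing. Hence, for all positive integers $i$ and $n$, we have $\lambda^{2i}<\mu^n$ if and only if $\lambda'^{2i}<\mu'^n$. This gives $\theta(\kappa)=\theta(\kappa')$. \qed

\begin{proof}[Proof of Corollary \ref{nolist}]
A folded cusp as in Theorem \ref{modulus} persists on a nonempty open set of CDEs in the Whitney topology. On this set $\kappa$ is continuous. It is also an open map, as one sees by adding to $X$ a cut-off multiple of $x\p_b$. The level sets of $\theta$ are discrete. So the CDEs for which this cusp lies in one of countably many given classes form a meagre set. By Baire's theorem they cannot contain the intersection of a residual set with our open set.
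\end{proof}

\appendix
\section{Extension from the boundary}\label{appA}

Let $Q\subset M$ be compact, with $X\tau=1$ on $Q$. Write $p\preceq q$ if $p=q$ or a trajectory in $Q$ leads from $p$ to $q$.

This partial order is closed. Indeed, trajectories parametrized by $\tau$ have uniformly Lipschitz projections. As $\pi|Q$ has finite fibres, they are equicontinuous. A limit satisfies $\pi\gamma(t)-\pi\gamma(s)=\int_s^tX(\gamma)$, so it is again a trajectory.

\begin{lemma}\label{extension}
Suppose that two points of $Q$ are joined by at most one trajectory. Let $G\subset Q$ be closed and contain $Q\cap\p M$. Suppose that every point of $Q\setminus G$ lies on a trajectory in $Q$ with both ends in $G$. Assume the same for $Q'$ and $G'$. Then every homeomorphism $h_0:G\to G'$ that is an order isomorphism extends to a homeomorphism $h:Q\to Q'$ that is an order isomorphism. In particular, $h$ preserves oriented trajectories.
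\end{lemma}

\begin{proof}
The function $s=\tau'\circ h_0$ is continuous and strictly increasing on $G$. We first extend it to $Q$ with the same properties.

Let $z_1\prec z_2$. Give $z_1$ the value $\max\{s(p):p\in G,\ p\preceq z_1\}$. Give $z_2$ the value $\min\{s(q):q\in G,\ z_2\preceq q\}$. The first value is smaller than the second, and the resulting function on $G\cup\{z_1,z_2\}$ is continuous and nondecreasing. By Theorem \ref{nach} it extends to $Q$ with the same bounds. The extension also separates all pairs close to $(z_1,z_2)$. By the Lindel\"of property, countably many such extensions $s_n$ separate all pairs $z_1\prec z_2$. The function $s=\sum_{n\ge1}2^{-n}s_n$ is the required extension.

A point $z\notin G$ lies on a unique open orbit arc in $Q\setminus G$ with ends $p,q\in G$. These are consecutive in the order of $G$, so $h_0p$ and $h_0q$ bound such an arc in $Q'$. Let $h(z)$ be the point of that arc where $\tau'=s(z)$. This defines a bijection, and it is an order isomorphism.

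Let $z_n\to z$, and choose $p_n\preceq z_n\preceq q_n$ with $p_n,q_n\in G$. Along a subsequence, $p_n\to p$, $q_n\to q$ and $h(z_n)\to z'$. The orders are closed, so both $z'$ and $h(z)$ lie on the unique trajectory from $h_0p$ to $h_0q$. Both have $\tau'=s(z)$, so they coincide. Thus $h$ is continuous, and it is a homeomorphism by compactness. Trajectories are the order intervals, so $h$ preserves them.
\end{proof}

\section{Classical results}

\begin{theorem}[Invariant manifolds \cite{HPS}]\label{inv}
(i) Along a curve of equilibria with one positive and one negative normal eigenvalue, each point has one-dimensional stable and unstable manifolds. They contain all orbits tending to that point in forward or backward time, and they depend smoothly on the point and on parameters.

(ii) Suppose that each eigenvalue at an equilibrium of a sufficiently smooth field is zero or has negative real part. For every finite $r$ there are, locally, a $C^r$ centre manifold and a $C^r$ retraction onto it that commutes with the flow. Its fibres, the stable fibres, are contracted exponentially.
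\end{theorem}

\begin{theorem}[Linearization]\label{lin}
(i) A $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its linear part near a hyperbolic saddle \cite{Ha}.

(ii) Let $f$ be a holomorphic germ with $f(0)=0$ and $0<|f'(0)|<1$. Then $f'(0)^{-n}f^n$ converges near $0$ to a linearizing coordinate, which depends holomorphically on parameters (Koenigs; see \cite[\S8]{Mi}).
\end{theorem}

\begin{theorem}[Nachbin \cite{Na}]\label{nach}
In a compact Hausdorff space with a closed partial order, every continuous nondecreasing real function on a closed subset extends to a continuous nondecreasing function on the whole space, with the same bounds.
\end{theorem}

\end{document}
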